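\documentclass[11pt,reqno]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\lev}{lev}

\title[Edges of triangulations and simplicial volume]{On the number of edges of triangulated manifolds with large simplicial volume}
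\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The invariant $g_2$ of a triangulated closed manifold counts the edges in excess of the Lower Bound Theorem. It bounds the first Betti number and the rank of the fundamental group linearly, and in dimension three it bounds the simplicial volume linearly. We show that the last statement fails in high dimensions. In dimension $20$ and in every dimension at least $22$, we construct triangulated aspherical manifolds with $O(m^{19})$ edges and simplicial volume at least a constant times $m^{20}$. The construction uses the ternary Golay code to triangulate a product of ten triangles without long diagonals. We also prove that a polynomial bound always holds. For normal pseudomanifolds of any dimension $n\ge3$, the largest simplicial volume has exact order $g_2^{\,n/2}$.
\end{abstract}

\maketitle

\section{Introduction}

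How many edges are needed to triangulate a given manifold? Let $\Delta$ be a simplicial complex that triangulates a closed connected manifold $M$ of dimension $n\ge3$, and let $f_i(\Delta)$ be its number of $i$-dimensional faces. The Lower Bound Theorem of Walkup and Barnette \cite{Wal,Bar} says that
\begin{equation}\label{eq: g2}
g_2(\Delta)\coloneqq f_1(\Delta)-(n+1)f_0(\Delta)+\binom{n+2}{2}
\end{equation}
is nonnegative. The least value of \eqref{eq: g2} over all triangulations of $M$ is denoted by $\Gamma(M)$. It vanishes only for the sphere \cite{Wal,Kal}, and it serves as a measure of the complexity of $M$.

The problem of bounding $\Gamma(M)$ from below by topological invariants goes back to Walkup and to Kalai \cite[Section 14]{Kal}. Kalai conjectured that $\Gamma(M)\ge\binom{n+2}{2}b_1(M)$, and this was proved by Novik and Swartz \cite{NS} and by Murai \cite{Mur}. Murai and Novik \cite{MN} proved his stronger conjecture, in which $b_1(M)$ is replaced by the least number of generators of $\pi_1(M)$. Their theorem holds for all normal pseudomanifolds. Swartz \cite{Swa} showed that, in each dimension, combinatorial manifolds with bounded $g_2$ fall into finitely many PL homeomorphism types.

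We study this problem for Gromov's \emph{simplicial volume} $\|M\|$ of an oriented manifold \cite{Gro}. It is a lower bound for the number of facets of any triangulation. Like the invariants above, it comes from the fundamental group: it depends only on the image of the fundamental class in $H_n(\pi_1(M);\R)$.

\begin{problem}\label{prob: main}
Is there, for every $n\ge3$, a constant $C_n$ such that $\|M\|\le C_n\,\Gamma(M)$ for all closed connected oriented triangulable $n$-manifolds $M$?
\end{problem}

We have not located a printed statement of this case of the general problem, and to our knowledge it has not been answered. In dimension three the inequality holds. There the number of facets is $f_1-f_0$, and the number of vertices can be made linear in $g_2$, see Lutz, Sulanke and Swartz \cite{LSS}. In higher dimensions a triangulation can have far more facets than edges. The standard examples, such as boundaries of cyclic polytopes and joins of cycles, are spheres, so they say nothing about Problem~\ref{prob: main}.

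Products of surfaces are a natural test case. A surface with $3m$ vertices can have simplicial volume of order $m^2$, so its $r$-th power has simplicial volume of order $m^{2r}$. The usual staircase triangulation of this power also has on the order of $m^{2r}$ edges. All but $O(m^{2r-1})$ of them are \emph{long diagonals}, that is, edges whose endpoints differ in every one of the $r$ factors. We show that for $r=10$ the long diagonals can be avoided altogether. Triangulations of products of surfaces were studied in connection with simplicial volume by Bowen, De Loera, Develin and Santos \cite{BDDS}, whose aim was to minimize the number of facets.

\subsection*{Main contributions}
We answer Problem~\ref{prob: main} in the negative. In Section~\ref{sec: triangles} we triangulate the product of ten triangles without long diagonals (Theorem~\ref{thm: no long diagonals}). In Section~\ref{sec: surfaces} we deduce that, for $n=20$ and for every $n\ge22$, there are aspherical $n$-manifolds of arbitrarily large simplicial volume with
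\[
\|M\|\ \ge\ c_n\,\Gamma(M)^{20/19},\qquad c_n>0
\]
(Theorem~\ref{thm: main} and Corollary~\ref{cor: all dimensions}). The inequality remains true if $\Gamma(M)$ is replaced by the least total number of edges. In Section~\ref{sec: upper} we prove the upper bound
\[
\|M\|\ \le\ C_n\,\Gamma(M)^{(\lfloor n/2\rfloor+1)/2}
\]
for all $n\ge3$ (Theorem~\ref{thm: upper}), which is linear for $n=3$. In Section~\ref{sec: pseudo} we show that for normal pseudomanifolds the optimal exponent is $n/2$ in every dimension $n\ge3$ (Theorem~\ref{thm: pseudo}).

For manifolds we do not determine the optimal exponent. We also do not decide whether a linear bound holds in the individual dimensions $4\le n\le19$ and $n=21$.

\section{Preliminaries}\label{sec: prelim}

This section collects the facts on rigidity, simplicial volume and regular triangulations that we use. All simplicial complexes are finite. Throughout, $c_n$ and $C_n$ denote positive constants that depend only on $n$ and may change from line to line.

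\subsection{Face numbers and rigidity}

A pure $n$-dimensional simplicial complex is a \emph{normal $n$-pseudomanifold} if each $(n-1)$-face lies in exactly two facets and the link of each face of dimension at most $n-2$, including the empty face, is connected. Its vertex links are normal $(n-1)$-pseudomanifolds. This class is closed under PL homeomorphisms and contains all triangulations of closed connected $n$-manifolds. We define $g_2$ on it by \eqref{eq: g2}.

A \emph{missing face} of a complex is a set of vertices that is not a face although all its proper subsets are. A \emph{stacked sphere} is obtained from the boundary of a simplex by repeatedly subdividing a facet with one new vertex.

Let $G$ be a graph, and place its vertices at points $p(v)\in\R^d$ whose coordinates are algebraically independent over $\mathbb{Q}$. A \emph{$d$-stress} is a real function $\omega$ on the edges such that
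\[
\sum_{u\,:\,uv\in G}\omega(uv)\,\bigl(p(u)-p(v)\bigr)=0\quad\text{for every vertex }v.
\]
The dimension of the space of $d$-stresses does not depend on $p$, and we denote it by $s_d(G)$. A stress of a subgraph extends by zero to a stress of $G$.

\begin{theorem}[\cite{Kal,Fog,Tay}, see also \cite{BD}]\label{thm: LBT}
Let $\Delta$ be a normal $n$-pseudomanifold with $n\ge2$, and let $G$ be its graph. Then $s_{n+1}(G)=g_2(\Delta)$. If $g_2(\Delta)=0$, then $\Delta$ is a $2$-sphere when $n=2$, and a stacked sphere when $n\ge3$.
\end{theorem}

The first part of the next lemma is Maxwell's count, and the second is Whiteley's cone lemma \cite{Whi}.

\begin{lemma}\label{lem: rigidity}
Let $G$ be a graph with $t$ vertices.
\begin{enumerate}
\item If $t\ge d$ and $s_d(G)=0$, then $G$ has at most $dt-\binom{d+1}{2}$ edges.
\item If $G'$ is the cone over $G$, obtained by joining a new vertex to all vertices of $G$, then $s_{d+1}(G')=s_d(G)$.
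\end{enumerate}
\end{lemma}

\subsection{Simplicial volume}

Let $X$ be a closed connected oriented manifold or an oriented normal pseudomanifold. Its simplicial volume $\|X\|$ is the infimum of $\sum_i|a_i|$ over all real singular cycles $\sum_ia_i\sigma_i$ that represent the fundamental class. By definition, $\|X\|$ is at most the number of facets of any triangulation of $X$, and a map $X\to Y$ of degree $D$ gives $\|X\|\ge|D|\,\|Y\|$.

\begin{theorem}[\cite{Gro}]\label{thm: Gromov}
Let $M$ and $N$ be closed connected oriented manifolds.
\begin{enumerate}
\item We have $\|M\times N\|\ge\|M\|\,\|N\|$.
\item If $M$ is a surface with $\chi(M)\le0$, then $\|M\|=-2\chi(M)$.
\item If $M$ is hyperbolic, then $\|M\|>0$.
\end{enumerate}
\end{theorem}

Closed oriented hyperbolic manifolds exist in every dimension at least two \cite{Bor}.

\subsection{Regular triangulations}

Let $Q$ be a convex polytope and let $h$ be a generic real function on its vertices. The lower faces of the convex hull of the points $(v,h(v))$ project to a triangulation $T_h$ of $Q$ whose vertices are those of $Q$, see \cite[Chapter 2]{DRS}. If the segment $[x,y]$ is an edge of $T_h$, then the midpoint of its lift lies on the lower boundary. Hence, for every convex combination of vertices,
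\begin{equation}\label{eq: edge criterion}
\frac{x+y}{2}=\sum_v\lambda_v\,v\quad\Longrightarrow\quad\frac{h(x)+h(y)}{2}\le\sum_v\lambda_v\,h(v)\,.
\end{equation}

\begin{example}\label{ex: cube}
A triangulation of a square with no new vertices contains a diagonal. For the cube $[0,1]^3$ the situation is different. Give height close to $0$ to the four vertices with even coordinate sum, and height close to $1$ to the others. The center of the cube is the average of the even vertices, while each main diagonal joins an even vertex to an odd one. By \eqref{eq: edge criterion}, no main diagonal is an edge. This is the classical decomposition of the cube into five tetrahedra.\hfill$\diamondsuit$
\end{example}

\section{A product of ten triangles without long diagonals}\label{sec: triangles}

In this section we prove an analogue of Example~\ref{ex: cube} for products of triangles. The binary parity check is replaced by a chain of ternary linear codes.

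Let $\tau$ be a triangle with vertices $q_a$ indexed by $a\in\F_3$, and let $Q=\tau^{10}$. The vertices of $Q$ are the points
\[
q(x)\coloneqq(q_{x_1},\ldots,q_{x_{10}}),\qquad x\in\F_3^{10}.
\]
We call $x,y\in\F_3^{10}$ \emph{opposite} if $x_i\neq y_i$ for all $i$.

\begin{theorem}\label{thm: no long diagonals}
The polytope $Q$ has a triangulation, with no new vertices, in which $q(x)$ and $q(y)$ are not joined by an edge whenever $x$ and $y$ are opposite.
\end{theorem}

A \emph{sign vector} is an element of $\{1,-1\}^{10}$. We regard it both as a vector in $\R^{10}$ and as a vector in $\F_3^{10}$ with no zero entry.

\begin{definition}\label{def: centered}
A subset of $\F_3^{10}$ is \emph{centered} if the real convex hull of the sign vectors in it contains the origin of $\R^{10}$.
\end{definition}

If $S$ is centered, then so are $-S$ and every set containing $S$.

\begin{lemma}\label{lem: midpoint}
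Let $x,y\in\F_3^{10}$ be opposite and put $z=-(x+y)$. If $S\subset\F_3^{10}$ is centered, then
\[
\frac{q(x)+q(y)}{2}\in\conv\{q(u)\mid u\in z+S\}\,.
\]
\end{lemma}

\begin{proof}
For each $i$, the entries $x_i,y_i,z_i$ are the three elements of $\F_3$, so $\{x_i,y_i\}=\{z_i+1,z_i-1\}$. Choose a random sign vector $s\in S$ with real expectation zero. Each $s_i$ takes the values $1$ and $-1$ with probability $1/2$. Therefore the expectation of $q_{z_i+s_i}$ is $(q_{x_i}+q_{y_i})/2$ for every $i$.
\end{proof}

\begin{proposition}\label{prop: chain}
There are linear subspaces $C_0\subsetneq C_1\subsetneq\cdots\subsetneq C_\ell=\F_3^{10}$ and vectors $b_0,\ldots,b_{\ell-1}$ such that
\begin{enumerate}
\item $C_0$ contains no sign vector;
\item $C_{j+1}=C_j+\F_3b_j$ and the coset $b_j+C_j$ is centered, for all $0\le j<\ell$.
\end{enumerate}
\end{proposition}

\begin{proof}
It suffices to find a weakly increasing chain with these properties, since steps with $b_j\in C_j$ can be discarded.

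Let $H$ be a Hadamard matrix of order $12$ \cite{Pal}. Its entries are $\pm1$, and $HH^{\mathsf T}=H^{\mathsf T}H=12I$. After changing the signs of some rows, we may assume that all entries of column $12$ equal $1$. Let $K\subset\F_3^{12}$ be the span of the rows modulo $3$. (This is the extended ternary Golay code \cite{Gol}, but we prove the properties that we need.) As $HH^{\mathsf T}\equiv0\pmod 3$, every $c\in K$ satisfies $\sum_ic_i^2=0$. So the number of nonzero entries of $c$ is divisible by $3$.

Let $\pi$ be the projection onto the first ten coordinates, and put
\[
C_0\coloneqq\pi\{c\in K\mid c_{11}=c_{12}=0\},\qquad
C_1\coloneqq\pi\{c\in K\mid c_{11}=c_{12}\},\qquad
C_2\coloneqq\pi(K).
\]
Since $10$ is not divisible by $3$, property (1) holds.

\emph{The first two steps.} Columns $11$ and $12$ are orthogonal. So there is a set $R_+$ of six rows ending in $(1,1)$ and a set $R_-$ of six rows ending in $(-1,1)$. Each of the first ten columns is orthogonal to both of the last two, which gives
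\[
\sum_{r\in R_+}\pi(r)=\sum_{r\in R_-}\pi(r)=0\quad\text{in }\R^{10}.
\]
Thus $\pi(R_+)$ and $\pi(R_-)$ are centered, and each of them lies in a single coset of $C_0$. Choose $b_0\in\pi(R_+)$ and $b_1\in\pi(R_-)$. The vectors $(1,1)$ and $(-1,1)$ form a basis of $\F_3^2$, so $C_1=C_0+\F_3b_0$ and $C_2=C_1+\F_3b_1$. This proves (2) for $j=0,1$.

\emph{The remaining steps.} Let $i,k\in\{1,\ldots,10\}$ be distinct, let $\varepsilon=\pm1$, and put $b=e_i+\varepsilon e_k$. We claim that $b+C_2$ is centered. The vectors $b$ of this form span $\F_3^{10}$, so the claim allows us to complete the chain by adjoining them one at a time.

Exactly six rows $r$ of $H$ satisfy $r_k=\varepsilon r_i$. Multiply each of them by $r_i$, and let $A$ be the resulting set of six vectors. Every $a\in A$ has $a_i=1$ and $a_k=\varepsilon$. For $t\notin\{i,k\}$, orthogonality of the columns gives, over $\Z$,
\begin{equation}\label{eq: sum A}
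\sum_{a\in A}a_t=\sum_{r\text{ row of }H}\frac{r_i+\varepsilon r_k}{2}\,r_t=0\,.
\end{equation}
For $a\in A$, the element $b+\pi(a)$ of $b+C_2$ is a sign vector. Its entries in positions $i$ and $k$ are $-1$ and $-\varepsilon$, because $2=-1$ in $\F_3$, and its other entries are those of $\pi(a)$. By \eqref{eq: sum A}, the real average of these six sign vectors is $-(e_i+\varepsilon e_k)$.

By \eqref{eq: sum A} with $t=11$, exactly three vectors of $A$ have $a_{11}=1$. Let $c\in\Z^{12}$ be their sum. Its entries belong to $\{\pm1,\pm3\}$, and $\sum_tc_t^2=36$ because the three vectors are pairwise orthogonal. Hence exactly three entries of $c$ equal $\pm3$, and these must be the entries in positions $i$, $k$ and $11$. Modulo $3$, the vector $\pi(c)$ thus belongs to $C_2$ and vanishes exactly in positions $i$ and $k$. It follows that $b+\pi(c)$ and $b-\pi(c)$ are sign vectors in $b+C_2$, with real average $e_i+\varepsilon e_k$.

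The two averages are negatives of each other. So $b+C_2$ is centered, as claimed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: no long diagonals}]
Take a chain as in Proposition~\ref{prop: chain}, and define the \emph{level} of $x\in\F_3^{10}$ by
\[
\lev(x)\coloneqq
\begin{cases}
0&\text{if }x\in C_0,\\
2j+1&\text{if }x\in b_j+C_j,\\
2j+2&\text{if }x\in-b_j+C_j.
\end{cases}
\]
Let $x$ and $y$ be opposite, with $\lev(x)\le\lev(y)\eqqcolon\lambda$. We first show that
\begin{equation}\label{eq: lower levels}
\lambda\ge1\qquad\text{and}\qquad\frac{q(x)+q(y)}{2}\in\conv\{q(u)\mid\lev(u)<\lambda\}\,.
\end{equation}
The difference $y-x$ is a sign vector, so $x$ and $y$ do not both lie in $C_0$. Hence $\lambda\in\{2j+1,2j+2\}$ for some $j\ge0$. The vectors $x$, $y$ and $z=-(x+y)$ all belong to $C_{j+1}$. There are two cases.

{\it Case 1 ($z\notin C_j$).} The coset $S=-z+C_j$ is one of $\pm b_j+C_j$, so it is centered. All elements of $z+S=C_j$ have level at most $2j<\lambda$.

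{\it Case 2 ($z\in C_j$).} Here $x\equiv-y\not\equiv0$ modulo $C_j$. As $\lev(x)\le\lev(y)$, we have $x\in b_j+C_j$ and $y\in-b_j+C_j$, so $\lambda=2j+2$. The coset $S=b_j+C_j$ is centered, and all elements of $z+S=b_j+C_j$ have level $2j+1<\lambda$.

In both cases Lemma~\ref{lem: midpoint} gives \eqref{eq: lower levels}.

Now choose generic heights with $3^{\lev(u)}\le h(q(u))<3^{\lev(u)}+\frac12$ for all $u$. Every vertex of level less than $\lambda$ has height less than
\[
3^{\lambda-1}+\frac12\ \le\ \frac{3^\lambda}{2}\ \le\ \frac{h(q(x))+h(q(y))}{2}\,.
\]
By \eqref{eq: lower levels} and \eqref{eq: edge criterion}, the segment $[q(x),q(y)]$ is not an edge of $T_h$.
\end{proof}

\section{Products of surfaces with few edges}\label{sec: surfaces}

We now apply Theorem~\ref{thm: no long diagonals} to powers of a surface whose vertices are properly colored with three colors. We use a classical triangular embedding of the complete tripartite graph, see \cite{RY}.

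\begin{example}\label{ex: surface}
For $m\ge3$, let $\Sigma_m$ be the simplicial complex with vertex set $\F_3\times\Z/m$ and with facets
\[
\{(0,a),(1,b),(2,c)\},\qquad a+b+c\in\{0,1\}.
\]
We call the first coordinate of a vertex its \emph{color}. Any two vertices of different colors span an edge, and this edge lies in exactly two triangles, one for each value of $a+b+c$. Two steps along the link of a vertex lead back to the same color and change the second coordinate by $\pm1$. So each vertex link is a single cycle of length $2m$, and $\Sigma_m$ is a closed connected surface. It is oriented by the order of the colors on the triangles with sum $0$, and by the reverse order on the others.

The surface has $3m$ vertices, $3m^2$ edges and $2m^2$ triangles. Therefore $\chi(\Sigma_m)=3m-m^2$ and $\|\Sigma_m\|=2m(m-3)$.\hfill$\diamondsuit$
\end{example}

\begin{theorem}\label{thm: main}
For $m\ge6$, let $M_m=(\Sigma_m)^{10}$. This is a closed oriented aspherical $20$-manifold, and it has a PL triangulation $\Delta_m$ such that
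\[
g_2(\Delta_m)\le f_1(\Delta_m)\le5\,(3m)^{19}\qquad\text{and}\qquad\|M_m\|\ge m^{20}.
\]
\end{theorem}

\begin{proof}
The manifold $M_m$ is aspherical because its factors are. By Theorem~\ref{thm: Gromov},
\[
\|M_m\|\ge\bigl(2m(m-3)\bigr)^{10}\ge m^{20}.
\]

Regard $M_m$ as a polytopal complex whose cells are the products of ten faces of $\Sigma_m$. Any two cells meet in a common face. The coloring defines a simplicial map $\Sigma_m\to\tau$, and the tenth power of this map sends each cell affinely and bijectively onto a face of $Q$. Let $T$ be the triangulation of Theorem~\ref{thm: no long diagonals}. Restrict $T$ to the faces of $Q$ and pull it back to the cells of $M_m$. The resulting triangulations agree on common faces. They therefore form a simplicial complex $\Delta_m$, which subdivides $M_m$ without new vertices.

Let $u=(u_1,\ldots,u_{10})$ and $v=(v_1,\ldots,v_{10})$ be the endpoints of an edge of $\Delta_m$. Their color vectors are not opposite, so $u_i$ and $v_i$ have the same color for some $i$. These two vertices lie in a common triangle of $\Sigma_m$, which forces $u_i=v_i$. There are at most $10\,(3m)^{19}$ ordered pairs $(u,v)$ that agree in some coordinate. Hence $f_1(\Delta_m)\le5\,(3m)^{19}$.

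Finally, \eqref{eq: g2} gives $g_2\le f_1$, since an $n$-dimensional complex has at least $n+1$ vertices.
\end{proof}

\begin{corollary}\label{cor: all dimensions}
Let $n=20$ or $n\ge22$. There are closed connected oriented aspherical $n$-manifolds $M$ of arbitrarily large simplicial volume, with PL triangulations $\Delta$, such that
\[
\|M\|\ \ge\ c_n\,f_1(\Delta)^{20/19}\ \ge\ c_n\,\Gamma(M)^{20/19}.
\]
In particular, the answer to Problem~\ref{prob: main} is negative.
\end{corollary}

\begin{proof}
For $n=20$ this follows from Theorem~\ref{thm: main}. For $n\ge22$, fix a PL triangulated closed connected oriented hyperbolic manifold $Y$ of dimension $n-20$. By Theorem~\ref{thm: Gromov}, we have $\|M_m\times Y\|\ge m^{20}\|Y\|$ and $\|Y\|>0$.

Order the vertices of $\Delta_m$ and of $Y$, and let $\Delta$ be the corresponding staircase triangulation of $\Delta_m\times Y$. It has no new vertices, and each of its edges projects to a vertex or an edge of $\Delta_m$. Thus
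\[
f_1(\Delta)\le f_0(Y)^2\bigl(f_0(\Delta_m)+f_1(\Delta_m)\bigr)\le C_n\,m^{19}.\qedhere
\]
\end{proof}

\begin{remark}
The Euler characteristic of $M_m$ is $(m(m-3))^{10}$. So the Euler characteristic of an aspherical $20$-manifold is not bounded linearly by the number of edges either.
\end{remark}

\section{Polynomial upper bounds}\label{sec: upper}

The aim of this section is to bound the simplicial volume by a power of $g_2$. The main step is to make the number of vertices linear in $g_2$. Removing vertices whose links have $g_2=0$ is the method of Swartz \cite{Swa}, and a linear bound for $3$-manifolds appears in \cite{LSS}. Our count with an independent set of vertices is in the spirit of the bounds for irreducible triangulations of surfaces, see \cite{JW}.

Let $\Delta$ be a normal $n$-pseudomanifold with $n\ge3$ and with graph $G$. For a vertex $v$, let $G_v$ be the subgraph of $G$ induced on the neighbors of $v$. We call $v$ \emph{loaded} if $s_n(G_v)>0$.

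\begin{lemma}\label{lem: removal}
Suppose that $\Delta$ is not the boundary of a simplex and has a vertex $v$ that is not loaded. Then $\Delta$ is PL homeomorphic to a simplicial complex $\Delta'$ with $f_0(\Delta')=f_0(\Delta)-1$ and $g_2(\Delta')\le g_2(\Delta)$.
\end{lemma}

\begin{proof}
Let $L=\lk v$. The graph of $L$ is a spanning subgraph of $G_v$, so $g_2(L)=0$ by Theorem~\ref{thm: LBT}. Thus $L$ is a $2$-sphere or a stacked sphere, and it has $nf_0(L)-\binom{n+1}{2}$ edges. By Lemma~\ref{lem: rigidity}(1), the graph $G_v$ has no further edges. Hence a missing edge of $L$ is not an edge of $\Delta$.

We claim that $L$ has a vertex $w$ such that no missing face of $L$ containing $w$ belongs to $\Delta$.
\begin{itemize}
\item Suppose that $L$ is the boundary of a simplex $\sigma$. Then $\sigma\notin\Delta$, since otherwise $\Delta$ would contain, and hence equal, the boundary of $\sigma\cup\{v\}$. Any $w$ will do.
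\item Suppose that $L$ is any other stacked sphere, and let $w$ be the vertex added last. Its link is the boundary of a simplex that is not a face of $L$. So the only missing faces of $L$ containing $w$ are edges.
\item Suppose that $L$ is a $2$-sphere other than the boundary of a tetrahedron. It suffices to find a vertex that lies in no missing triangle. If missing triangles exist, choose one whose boundary encloses a disc $D\subset L$ with as few facets as possible. Then $D$ has an interior vertex $w$. A missing triangle containing $w$ would have its three edges in $D$ and would enclose a smaller disc.
\end{itemize}

Let $B$ be the cone with apex $w$ over the subcomplex of faces of $L$ that do not contain $w$. It is a PL $n$-ball with boundary $L$. A face of $B$ that is not in $L$ contains a missing face of $L$ through $w$, so it is not in $\Delta$. Replacing the star of $v$ by $B$ therefore gives a simplicial complex $\Delta'$ that is PL homeomorphic to $\Delta$.

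Let $\delta\ge n$ be the degree of $w$ in $L$. We have removed one vertex and $f_0(L)$ edges, and added $f_0(L)-1-\delta$ edges. Hence $g_2(\Delta')-g_2(\Delta)=n-\delta\le0$.
\end{proof}

\begin{lemma}\label{lem: loaded}
If every vertex of $\Delta$ is loaded, then $f_0(\Delta)\le(2n+4)\,g_2(\Delta)$.
\end{lemma}

\begin{proof}
Fix a vertex $v$. We first show that $s_{n+1}(G_v)<s_n(G_v)$. Let $J$ be a maximal spanning subgraph of $G_v$ with $s_n(J)=0$. It omits exactly $s_n(G_v)$ edges; let $xy$ be one of them. The graph $J+xy$ is contained in the cone with apex $x$ over $J-x$. So $s_{n+1}(J+xy)=0$ by Lemma~\ref{lem: rigidity}(2), and consequently $s_{n+1}(G_v)\le s_n(G_v)-1$.

By Lemma~\ref{lem: rigidity}(2) again, the $(n+1)$-stresses of the cone with apex $v$ over $G_v$ form a space of dimension $s_n(G_v)$. They are therefore not all supported on $G_v$. So $G$ has an $(n+1)$-stress $\omega_v$ that is supported on this cone and is nonzero on some edge at $v$.

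Let $I$ be an independent set of vertices of $G$. For distinct $u,v\in I$, the stress $\omega_u$ vanishes on all edges at $v$. Thus the stresses $\omega_v$, $v\in I$, are linearly independent, and $|I|\le g_2$ by Theorem~\ref{thm: LBT}. By Tur\'an's theorem, we can choose $I$ with $|I|\ge f_0^2/(2f_1+f_0)$. Since $f_1\le g_2+(n+1)f_0$, we obtain
\[
f_0\bigl(f_0-(2n+3)g_2\bigr)\le2g_2^2\,.
\]
This inequality fails if $f_0>(2n+4)g_2$.
\end{proof}

\begin{theorem}\label{thm: upper}
Let $\Delta$ be an oriented normal $n$-pseudomanifold with $n\ge3$. Then
\[
\|\Delta\|\le C_n\,g_2(\Delta)^{n/2}.
\]
If $\Delta$ triangulates a manifold, then
\[
\|\Delta\|\le C_n\,g_2(\Delta)^{(\lfloor n/2\rfloor+1)/2}.
\]
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem: removal} as long as possible. This preserves the underlying space and does not increase $g_2$. If we reach the boundary of a simplex, then $\|\Delta\|=0$, because a sphere has self-maps of degree two. Otherwise we may assume that every vertex is loaded. By Lemma~\ref{lem: loaded} and \eqref{eq: g2}, we then have $g_2\ge1$, $f_0\le C_ng_2$ and $f_1\le C_ng_2$.

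Let $\theta_1,\theta_2,\ldots$ be the eigenvalues of the adjacency matrix of $G$. A face with $s\ge2$ vertices gives a closed walk of length $s$ in $G$, so
\begin{equation}\label{eq: cliques}
f_{s-1}\le\sum_i\theta_i^s\le\Bigl(\sum_i\theta_i^2\Bigr)^{s/2}=(2f_1)^{s/2}\le C_n\,g_2^{s/2}\qquad(2\le s\le n+1).
\end{equation}
As $(n+1)f_n=2f_{n-1}$ and $\|\Delta\|\le f_n$, the first bound follows from \eqref{eq: cliques} with $s=n$.

Now suppose that $\Delta$ triangulates a manifold. Each vertex link $L$ is a homology $(n-1)$-sphere, so its $h$-numbers satisfy the Dehn--Sommerville relations $h_i(L)=h_{n-i}(L)$. Their sum is $f_{n-1}(L)$. Moreover, $h_i(L)$ is a linear combination of $f_{-1}(L)=1,f_0(L),\ldots,f_{i-1}(L)$ with coefficients depending only on $n$ and $i$. Hence
\[
f_{n-1}(L)\le C_n\sum_{i=0}^{\lfloor n/2\rfloor}f_{i-1}(L)\,.
\]
Summing over all vertices gives $f_n\le C_n(f_0+f_1+\cdots+f_{\lfloor n/2\rfloor})$. The second bound now follows from \eqref{eq: cliques} and $f_0\le C_ng_2$.
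\end{proof}

\section{The optimal exponent for normal pseudomanifolds}\label{sec: pseudo}

When links are only required to be connected, the construction of Example~\ref{ex: surface} extends directly to higher dimensions. It shows that the first bound of Theorem~\ref{thm: upper} has the right order.

\begin{theorem}\label{thm: pseudo}
Let $n\ge3$, and let $P_n(g)$ be the supremum of $\|\Delta\|$ over all oriented normal $n$-pseudomanifolds $\Delta$ with $g_2(\Delta)\le g$. For all sufficiently large $g$,
\[
c_n\,g^{n/2}\le P_n(g)\le C_n\,g^{n/2}.
\]
\end{theorem}

\begin{proof}
The upper bound is part of Theorem~\ref{thm: upper}. For the lower bound, let $Y$ be the barycentric subdivision of a PL triangulation of a closed connected oriented hyperbolic $n$-manifold. The vertices of each facet $F$ of $Y$ are ordered by the dimensions of the faces that they represent. Put $\varepsilon(F)=1$ if this order agrees with the orientation of $Y$, and $\varepsilon(F)=-1$ otherwise. Two facets that share an $(n-1)$-face have opposite signs.

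For a prime $p>f_n(Y)$, let $Y_p$ be the complex whose vertices are the pairs $(v,a)$, with $v$ a vertex of $Y$ and $a\in\F_p$, and whose facets are the sets
\[
\{(v,a_v)\mid v\in F\},\qquad F\text{ a facet of }Y,\quad\sum_{v\in F}a_v=\varepsilon(F).
\]
Over a face $\sigma$ of $Y$ that is not a facet, every choice of labels $a_v$ gives a face $\tilde\sigma$ of $Y_p$. We check that $Y_p$ is a normal pseudomanifold by examining the link of $\tilde\sigma$.

If $|\sigma|=n$, then $\tilde\sigma$ lies in exactly two facets, one over each facet of $Y$ that contains $\sigma$.

If $|\sigma|=n-1$, then $\lk\sigma$ is an even cycle $u_1,\ldots,u_{2k}$, which we number so that $\varepsilon(\sigma\cup\{u_i,u_{i+1}\})=(-1)^i$. Let $s$ be the sum of the labels of $\tilde\sigma$. The edges of $\lk\tilde\sigma$ join $(u_i,a)$ to $(u_{i+1},(-1)^i-s-a)$. So $\lk\tilde\sigma$ is a $p$-sheeted covering of the cycle, and one turn leads from $(u_1,a)$ to $(u_1,a+2k)$. Since $0<2k<p$, this covering is connected.

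If $|\sigma|\le n-2$, then $\lk\tilde\sigma$ contains all $p^2$ edges over each edge of $\lk\sigma$. It is connected because $\lk\sigma$ is connected and has an edge.

The projection $Y_p\to Y$ maps the two facets at each $(n-1)$-face to the two facets at its image. Hence the orientation of $Y$ pulls back to an orientation of $Y_p$, and the projection has degree $p^n$. We conclude that
\[
\|Y_p\|\ge p^n\,\|Y\|\qquad\text{and}\qquad g_2(Y_p)\le f_1(Y_p)=p^2f_1(Y)\,,
\]
where $\|Y\|>0$ by Theorem~\ref{thm: Gromov}. For large $g$, Bertrand's postulate provides a prime $p>f_n(Y)$ with $g/9\le p^2f_1(Y)\le g$. This gives the lower bound.
\end{proof}

\end{document}
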